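\documentclass[conference]{IEEEtran}
\usepackage{cite}
\usepackage{amsmath,amssymb,amsfonts}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator*{\avg}{avg}

\begin{document}

\title{On the Optimal Rate of Oblivious Information Aggregation:
Incompressible Allocation Strategy}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper studies a path of $D$ agents, each of which fits a label from one of
$d$ features and the prediction of its predecessor. Features are allocated to
the agents before the distribution is chosen. The best worst-case excess error
was known to lie between $\Omega(1/D)$ and $O(d^{2}/D)$, and its dependence on
$d$ was left open. The error is proved to be of order $d/D$, up to a power of
$\ln d$ for all $D\geq d^{2}$, and up to absolute constants once $D$ exceeds a
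fixed polynomial in $d$. For $D<d^{2}$ the upper bound is improved to
$d^{3}/D^{2}$ up to logarithms, without a matching lower bound. The proof shows
that slow aggregation would yield a short description of the allocation.
\end{abstract}

\section{Introduction}
Consider the prediction of a label from $d\geq3$ features $x_{1},\ldots,x_{d}$.
We regard random variables as vectors with inner product
$\ip{x}{y}=\mathbb{E}[xy]$. The best linear predictor based on all features is
\begin{equation} \label{model}
f^{*}=\sum_{j=1}^{d}w_{j}x_{j},\quad
\sum_{j=1}^{d}|w_{j}|\leq1,\quad \|x_{j}\|\leq1,
\end{equation}
where the two inequalities fix the scale. There are $D$ agents on a path.
Agent~$t$ observes the feature with index $a_{t}\in[d]=\{1,\ldots,d\}$ and the
prediction $f_{t-1}$ of its predecessor, with $f_{0}=0$. It forwards its
least-squares fit $f_{t}$, which equals the orthogonal projection of $f^{*}$
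onto the span of $f_{t-1}$ and $x_{a_{t}}$. Its excess mean-square error is
$e_{t}=\|f^{*}-f_{t}\|^{2}$. The quantity of interest is
\begin{equation} \label{minimax}
R(d,D)=\min_{a\in[d]^{D}}\ \sup\ e_{D},
\end{equation}
in which the supremum is over all distributions satisfying (\ref{model}). The
allocation $a$ is called oblivious, because the distribution is chosen with
full knowledge of it.

This model of networked information aggregation is due to Kearns, Roth, and
Ryu~\cite{Kearns26}. They proved $e_{D}=O(M/\sqrt{D})$ when any $M$ consecutive
agents observe all features. Bateni et al.~\cite{Bateni261} sharpened the bound
to $O(M^{2}/D)$ and showed that this is the best bound under that condition. In
particular, the cyclic allocation gives $R(d,D)=O(d^{2}/D)$.

The design problem~(\ref{minimax}) was posed in \cite{Bateni262}. A designer
who knows the distribution was shown there to attain the worst-case rate
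$\Theta(1/D)$. For the oblivious designer, closing the gap in $d$ between
$\Omega(1/D)$ and $O(d^{2}/D)$ was left as an open problem.

A similar gap separates cyclic from randomized coordinate descent~\cite{Sun21}.
However, the analysis of randomized methods~\cite{Strohmer09,Leventhal10} fixes
the instance before the order is drawn, and the good orderings in
\cite{Oswald17} depend on the instance. Neither applies to (\ref{minimax}),
where one order has to serve every distribution.

The aim of this paper is to prove
\begin{equation} \label{summary}
\frac{\min\{1,d/D\}}{1920}\leq R(d,D)
\leq C(\ln d)^{16}\left(\frac{d}{D}+\frac{d^{3}}{D^{2}}\right)
\end{equation}
for all $D$, together with $R(d,D)\leq256d/D$ for $D\geq Cd^{37}$. Thus the
dependence on $d$ is linear, up to logarithms, throughout the range
$D\geq d^{2}$ in which the previous upper bound is non-trivial. The rate for
$d\ll D\ll d^{2}$ is not determined here. In that range (\ref{summary}) lowers
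the depth sufficient for a small constant error from $d^{2}$ to $d^{3/2}$, up
to logarithms.

The proof has three steps. The first step keeps the whole history of the
predictions, although each agent uses only the latest one. The error can stay
large only if many small updates add up to a large displacement. A two-time
identity shows that such a displacement requires large correlations between
features and residuals.

The second step constructs the allocation. The residual of an agent is
orthogonal to its own feature. Hence every large correlation excludes one value
of $a_{t}$. Since all correlations can be described approximately with few
bits, too many large ones would compress a random allocation. Counting through
random projections goes back to work on large-margin
classifiers~\cite{BenDavid02}, and the covering argument over all scales is in
the spirit of \cite{Rudelson08}.

The last step combines the two estimates. The difficulty is that a feature may
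be almost parallel to the current prediction, so that the update coefficients
are large. The past decrease of the error turns out to separate every feature
from the prediction.

Section~\ref{sec2} derives the two-time relations. Section~\ref{sec3}
constructs two allocations, and Section~\ref{sec4} proves the bounds. We write
$L=\ln d$, and $\avg$ denotes the arithmetic mean. The letter $C$ denotes
absolute constants that may change from line to line. No exponent has been
optimized.

\section{Two-Time Structure of Predictions} \label{sec2}
For upper bounds we may assume $\|x_{j}\|=1$ for all $j$. Indeed, normalizing a
non-zero feature changes no projection and does not increase
$\sum_{j}|w_{j}|$. A zero feature can be replaced by a unit vector orthogonal
to all other features, with $w_{j}=0$.

Let $r_{t}=f^{*}-f_{t}$, $\gamma_{t}=\|f_{t}-f_{t-1}\|$, and
$\kappa_{j}=\ip{f^{*}}{x_{j}}$. Feature~$j$ is \emph{visited} at time $u$ if
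$a_{u}=j$. The \emph{gain} of a set of times is the sum of $\gamma_{u}^{2}$
over that set.

For non-zero $f$ and $g$, let $\sin(f,g)$ be the distance from $f/\|f\|$ to the
line through $g$. It equals the operator norm of the difference between the
projections onto the two lines. Hence it is symmetric, obeys the triangle
inequality, and is at most $\|f-g\|/\|f\|$.

The first three properties below are the usual least-squares relations for this
model~\cite{Kearns26,Bateni261}.

\begin{lemma} \label{lemma_basic}
\begin{itemize}
\item $r_{t}$ is orthogonal to $f_{t}$ and $x_{a_{t}}$, the update
$f_{t}-f_{t-1}$ is orthogonal to $f_{t-1}$, and
$\gamma_{t}^{2}=e_{t-1}-e_{t}=\|f_{t}\|^{2}-\|f_{t-1}\|^{2}$.
\item For all $s$ and $t$,
\begin{equation} \label{two_time}
\|f_{s}-f_{t}\|^{2}=e_{s}-e_{t}+2\ip{r_{t}}{f_{s}}.
\end{equation}
\item If every feature is visited in a set $\mathcal{T}$ of times, then
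\begin{equation} \label{error_bound}
e_{t}\leq\max_{j}|\ip{r_{t}}{x_{j}}|
\leq\max_{u\in\mathcal{T}}\|f_{t}-f_{u}\|.
\end{equation}
\item If $a_{u}=j$, then
$\|f_{u}-\kappa_{j}x_{j}\|^{2}=\|f_{u}\|^{2}-\kappa_{j}^{2}$. In particular,
$\kappa_{j}^{2}\leq\|f_{t}\|^{2}$ for all $t\geq u$. For $f_{u}\neq0$,
\begin{equation} \label{angle}
\sin(x_{j},f_{u})=\frac{(\|f_{u}\|^{2}-\kappa_{j}^{2})^{1/2}}{\|f_{u}\|}.
\end{equation}
\end{itemize}
\end{lemma}
\begin{IEEEproof}
By definition, $r_{t}$ is orthogonal to the span of $f_{t-1}$ and $x_{a_{t}}$,
which contains $f_{t}$. Thus $f_{t}-f_{t-1}=r_{t-1}-r_{t}$ is orthogonal to
$f_{t-1}$, and $\|f_{t}\|^{2}=\|f^{*}\|^{2}-e_{t}$. This gives the first
property. The second follows from
$\ip{f_{t}}{f_{s}}=\|f_{s}\|^{2}-\ip{r_{t}}{f_{s}}$. For the third, we use
$e_{t}=\ip{r_{t}}{f^{*}}$, (\ref{model}), and
$\ip{r_{t}}{x_{j}}=\ip{r_{t}-r_{u}}{x_{j}}$ for $a_{u}=j$. The last follows
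from $\ip{f_{u}}{x_{j}}=\kappa_{j}$.
\end{IEEEproof}

Suppose that $m$ consecutive times visit every feature, have gain $G$, and end
with error $e$. Then (\ref{error_bound}) and the Cauchy--Schwarz inequality
give
\begin{equation} \label{crude}
e^{2}\leq mG.
\end{equation}
This is the estimate behind the $O(d^{2}/D)$ bound. The next lemma bounds a
displacement by correlations instead.

\begin{lemma} \label{lemma_displacement}
Let $s<t$. Suppose $f_{u}=\alpha_{u}x_{a_{u}}+\mu_{u}f_{u-1}$ with
$\mu_{u}\neq0$ for all $s<u\leq t$. Then
\begin{align}
&\|f_{s}-f_{t}\|^{2}\leq2(e_{s}-e_{t}) \nonumber \\
&\quad+4\sum_{u=s+1}^{t}|\alpha_{u}|
\left(|\ip{r_{s}}{x_{a_{u}}}|+|\ip{r_{t}}{x_{a_{u}}}|\right).
\end{align}
\end{lemma}
\begin{IEEEproof}
Let $\lambda_{s}=1$ and $\lambda_{u}=\mu_{u}\lambda_{u-1}$. Choose
$m\in\{s,\ldots,t\}$ that minimizes $|\lambda_{m}|$. Summing the increments of
$f_{u}/\lambda_{u}$ yields
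\begin{align*}
f_{m}&=\frac{\lambda_{m}}{\lambda_{s}}f_{s}
+\sum_{u=s+1}^{m}\frac{\lambda_{m}}{\lambda_{u}}\alpha_{u}x_{a_{u}} \\
&=\frac{\lambda_{m}}{\lambda_{t}}f_{t}
-\sum_{u=m+1}^{t}\frac{\lambda_{m}}{\lambda_{u}}\alpha_{u}x_{a_{u}}.
\end{align*}
Take the inner product of the first line with $r_{s}$ and of the second with
$r_{t}$. The leading terms vanish, and $|\lambda_{m}/\lambda_{u}|\leq1$. Hence
$|\ip{r_{s}}{f_{m}}|\leq\sum_{u}|\alpha_{u}\ip{r_{s}}{x_{a_{u}}}|$, and
likewise for $r_{t}$. The claim follows by applying (\ref{two_time}) to both
terms of $2\|f_{m}-f_{s}\|^{2}+2\|f_{m}-f_{t}\|^{2}$.
\end{IEEEproof}

We also need an elementary recursion.

\begin{lemma} \label{lemma_recursion}
If $1\geq\epsilon_{0}\geq\epsilon_{1}\geq\cdots\geq0$ and
$\epsilon_{i}^{2}\leq\eta(\epsilon_{i-1}-\epsilon_{i})$ for all $i\geq1$, then
$\epsilon_{k}\leq\max\{2^{-k/2},4\eta/k\}$.
\end{lemma}
\begin{IEEEproof}
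Assume $\epsilon_{k}>0$. For each $i\leq k$, either
$\epsilon_{i}\leq\epsilon_{i-1}/2$ or
$\epsilon_{i}^{-1}-\epsilon_{i-1}^{-1}
\geq\epsilon_{i}/(\eta\epsilon_{i-1})\geq1/(2\eta)$. One of the two
alternatives occurs at least $k/2$ times.
\end{IEEEproof}

\section{Incompressible Allocations} \label{sec3}
\subsection{Description of Correlations}
In this subsection and the next, $d$ exceeds a suitable absolute constant.

\begin{lemma} \label{lemma_code}
For $m\leq d^{3}$ there is a map from binary strings to real $d\times m$ arrays
with the following property. For any vectors $v_{1},\ldots,v_{d}$ of norm at
most $1$ and $h_{1},\ldots,h_{m}$ of norm at most $d$, some string of length at
most
\begin{equation} \label{length}
CL^{2}\left(1+d\max_{i}\|h_{i}\|^{2}+\sum_{i}\|h_{i}\|^{2}\right)
\end{equation}
is mapped to an array with $|c_{j,i}-\ip{v_{j}}{h_{i}}|\leq1$ for all $j,i$.
\end{lemma}
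\begin{IEEEproof}
Let $\omega_{1},\omega_{2},\ldots$ be independent standard Gaussian vectors in
the span of the given vectors. The Johnson--Lindenstrauss
estimate~\cite{Dasgupta03} states that
$k^{-1}\sum_{l\leq k}\ip{\omega_{l}}{y}^{2}$ lies within a factor $1\pm\eta$ of
$\|y\|^{2}$, except with probability $2\exp(-k\eta^{2}/12)$, for $0<\eta<1$.

If $\|h_{i}\|\leq1$, we set $c_{j,i}=0$. Otherwise we set
$k_{i}=\lceil300L\|h_{i}\|^{2}\rceil$ and
\[
c_{j,i}=\frac{1}{k_{i}}\sum_{l=1}^{k_{i}}
\ip{\omega_{l}}{v_{j}}\ip{\omega_{l}}{h_{i}}.
\]
Apply the estimate to $y=v_{j}\pm h_{i}/\|h_{i}\|$ with $\eta=1/(2\|h_{i}\|)$.
By polarization, the error in $c_{j,i}$ exceeds $1/2$ with probability at most
$4d^{-6}$. By the union bound, there is a realization in which all errors are
at most $1/2$ and all projections used are at most $d^{2}$ in modulus.

Rounding the projections to multiples of $d^{-3}$ adds an error of at most
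$1/2$. The string lists the pairs $(i,k_{i})$ and the
$d\max_{i}k_{i}+\sum_{i}k_{i}$ rounded projections, with $O(L)$ bits each.
\end{IEEEproof}

\subsection{Multi-Scale Allocation}
Let $\ell=2^{n}$ be the power of two in $[4dL,8dL)$, and let $1\leq p\leq d$.
We divide the times $1,\ldots,2p\ell$ into $p$ consecutive \emph{windows} of
length $2\ell$. Each window consists of two \emph{passes} of length $\ell$,
called pass~$0$ and pass~$1$.

Let $\mathcal{I}_{k}$ be the family of intervals obtained by repeatedly halving
window~$k$. It has $n+2\leq CL$ levels, from the window itself down to single
times. For a sequence of vectors $z=(z_{t})$, define
\begin{equation}
\mathcal{E}_{k}(z)=\sum_{I\in\mathcal{I}_{k}}
\avg_{s,t\in I}\|z_{s}-z_{t}\|^{2}.
\end{equation}

If $I$ is one half of $I'\in\mathcal{I}_{k}$, put
$h_{I}=\avg_{t\in I}z_{t}-\avg_{t\in I'}z_{t}$. For $s$ and $t$ in window~$k$,
telescoping and Jensen's inequality give
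\begin{equation} \label{haar}
z_{t}-z_{s}=\sum_{I\ni t}h_{I}-\sum_{I\ni s}h_{I},\quad
\sum_{I}\|h_{I}\|^{2}\leq2\mathcal{E}_{k}(z),
\end{equation}
where $I$ ranges over $\mathcal{I}_{k}$ without the window itself. The first
two sums have $n+1$ terms each, so that
\begin{equation} \label{diameter}
\|z_{s}-z_{t}\|^{2}\leq8(n+1)\mathcal{E}_{k}(z).
\end{equation}

\begin{lemma} \label{lemma_multi}
There is a word $a\in[d]^{2p\ell}$ in which every pass visits every feature,
and for which the following holds. Let $\mathcal{K}$ be any set of windows.
Suppose $\|v_{j}\|\leq1$ for all $j$, $\mathcal{E}_{k}(z)\leq X$ for all
$k\in\mathcal{K}$, and $\ip{v_{a_{t}}}{z_{t}}=0$ at all times in these windows.
Then
\begin{equation} \label{correlation}
\sum_{k\in\mathcal{K}}\sum_{I\in\mathcal{I}_{k}}\sum_{u\in I}
\avg_{t\in I}\ip{v_{a_{u}}}{z_{t}}^{2}\leq CL^{6}dX.
\end{equation}
\end{lemma}
\begin{IEEEproof}
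We first choose the word. Draw its entries independently and uniformly. Some
pass misses some feature with probability at most
$2d^{2}\exp(-\ell/d)\leq2d^{-2}$. For $b\in\{0,1\}$, let $\pi_{b}(j,t)$ be the
first visit to $j$ in pass~$b$ of the window containing $t$. If there is none,
let it be the first time of that pass.

Apply the map in Lemma~\ref{lemma_code} with one column for each interval $I$
other than the windows. There are at most $4p\ell\leq d^{3}$ columns. For a
string with array $c$, let $S_{b}$ be the set of pairs $(j,t)$ such that
\begin{equation} \label{set}
\Bigl|\sum_{I\ni t}c_{j,I}-\sum_{I\ni\pi_{b}(j,t)}c_{j,I}\Bigr|\geq4(n+1).
\end{equation}
Let $\mathcal{U}_{b}$ be the set of times in the passes numbered $1-b$. For a
fixed string, $S_{b}$ is independent of $\{a_{u}:u\in\mathcal{U}_{b}\}$. Define
\[
Z_{b}=\sum_{u\in\mathcal{U}_{b}}\frac{1}{n+2}
\sum_{I\ni u}\avg_{t\in I}1\{(a_{u},t)\in S_{b}\},
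\]
where $I$ now ranges over all $n+2$ levels. Given $S_{b}$, this is a sum of
independent $[0,1]$-valued variables with total mean at most $|S_{b}|/d$.

For a string of length $K$, each of the following statements fails with
probability at most $\exp(-2K-5)$.
\begin{enumerate}
\item If $(a_{t},t)\notin S_{b}$ for all $t\in\mathcal{U}_{b}$, then $S_{b}$
contains at most $(2K+5)d$ pairs with $t\in\mathcal{U}_{b}$.
\item $Z_{b}\leq2|S_{b}|/d+2K+5$.
\end{enumerate}
For the first, $m$ given pairs are all avoided with probability at most
$\exp(-m/d)$. For the second, use
$\mathbb{E}[\exp(Z_{b})\mid S_{b}]\leq\exp(2|S_{b}|/d)$. Since
$4\sum_{K\geq0}2^{K}\exp(-2K-5)<0.04$, we can fix a word that covers all
features in every pass and satisfies both statements for all strings and both
values of $b$.

We next fix $\mathcal{K}$, $v$, and $z$. We may assume $X>0$ and $z_{t}=0$
outside the windows in $\mathcal{K}$. The orthogonality hypothesis gives
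\begin{equation} \label{pin}
g(j,t):=\ip{v_{j}}{z_{t}}=\ip{v_{j}}{z_{t}-z_{\pi_{b}(j,t)}}.
\end{equation}
In particular, $g^{2}\leq8(n+1)X$ by (\ref{diameter}).

Let $X/\ell\leq\tau^{2}\leq8(n+1)X$. Apply Lemma~\ref{lemma_code} to the
vectors $4(n+1)h_{I}/\tau$, whose norms are at most $d$. By (\ref{haar}) and
$|\mathcal{K}|\leq d$, we obtain a string whose length $K$ satisfies
\[
2K+5\leq K(\tau):=CL^{4}dX/\tau^{2}.
\]
By (\ref{haar}) and (\ref{pin}), the difference inside (\ref{set}) is within
$2(n+1)$ of $4(n+1)g(j,t)/\tau$. Therefore
\begin{equation} \label{sandwich}
\{|g|\geq3\tau/2\}\subset S_{b}\subset\{|g|\geq\tau/2\}.
\end{equation}
Since $g(a_{t},t)=0$, the first statement applies for both values of $b$. It
shows that at most $2dK(\tau)$ pairs have $|g|\geq3\tau/2$.

Let $W(\theta)$ be the left-hand side of (\ref{correlation}) with each square
replaced by $1\{|g(a_{u},t)|\geq\theta\}$. Suppose $\tau^{2}\geq X/\ell$ and
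$25\tau^{2}\leq8(n+1)X$, and use the string constructed for $3\tau$. By
(\ref{sandwich}), its sets $S_{b}$ contain $\{|g|\geq5\tau\}$ and have at most
$2dK(\tau)$ elements. The second statement yields
\[
W(5\tau)\leq(n+2)(Z_{0}+Z_{1})\leq CL^{5}dX/\tau^{2}.
\]

Finally, let $\tau_{i}=2^{i}(X/\ell)^{1/2}$ for $i\geq0$. Terms with
$|g|<5\tau_{0}$ contribute at most $2\ell(n+2)d\cdot25\tau_{0}^{2}\leq CLdX$ to
(\ref{correlation}). Terms with $5\tau_{i}\leq|g|<10\tau_{i}$ contribute at
most $CL^{5}dX$, and only $O(L)$ values of $i$ occur.
\end{IEEEproof}

\subsection{Single-Scale Allocation}
A longer word allows us to describe the features themselves, which will remove
the logarithms. Here $d\geq3$ is arbitrary. For unit vectors $v_{j}$ and real
numbers $\beta_{j}$, write
\[
b_{j}(z)=\ip{z}{v_{j}}+\beta_{j},\quad T_{j}z=z-b_{j}(z)v_{j}.
\]

\begin{lemma} \label{lemma_single}
For some $N$ with $1000\leq N\leq Cd^{3}L$, there is a word $a\in[d]^{N}$ that
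visits every feature and has the following property. Let $v_{j}$ be any unit
vectors, $|\beta_{j}|\leq2N$, and $z_{0}=0$. If
\[
\|z_{t}-T_{a_{t}}z_{t-1}\|\leq\frac{1}{100N},\quad
\max_{j}|b_{j}(z_{t-1})|\geq\frac{3}{4}
\]
for $1\leq t\leq N$, then $\sum_{t}\|z_{t}-z_{t-1}\|^{2}\geq N/(32d)$.
\end{lemma}
\begin{IEEEproof}
Take $N^{-4}$-nets of the unit sphere in $\mathbb{R}^{d}$ and of $[-2N,2N]$.
They define at most $N^{Cd^{2}}$ systems $(v_{j}',\beta_{j}')_{j\in[d]}$. For
each system, let $y_{0}=0$ and $y_{t}=T_{a_{t}}'y_{t-1}$, and let $j_{t}$ be
the smallest index maximizing $|b_{j}'(y_{t-1})|$.

For a uniformly random word, the events $a_{t}=j_{t}$ are independent with
probability $1/d$. Fewer than $N/(2d)$ of them occur with probability at most
$\exp\{-N/(8d)\}$. Hence, for $N=\lceil Cd^{3}L\rceil$ with $C$ large, some
word visits every feature and has at least $N/(2d)$ such times for every
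system.

Given $(v_{j},\beta_{j})$, identify a $d$-dimensional space containing the
$v_{j}$ with $\mathbb{R}^{d}$, and choose the nearest net points. We have
$\|y_{t}\|\leq2N^{2}$, and thus $\|T_{j}y_{t}-T_{j}'y_{t}\|\leq10N^{-2}$. Since
$T_{j}$ is non-expansive, induction gives
$\|z_{t}-y_{t}\|\leq1/100+10/N\leq1/50$. It follows that
$\max_{j}|b_{j}'(y_{t-1})|\geq1/2$. Whenever $a_{t}=j_{t}$, we obtain
$\|y_{t}-y_{t-1}\|\geq1/2$ and hence $\|z_{t}-z_{t-1}\|\geq1/4$.
\end{IEEEproof}

\section{Main Results} \label{sec4}
\subsection{Lower Bound}
We use the bound $R(3,D')\geq1/(640D')$, which holds for every integer
$D'\geq1$~\cite[Section~4]{Bateni262}.

\begin{theorem} \label{theorem_lower}
For all $d\geq3$ and $D\geq1$, we have $R(d,D)\geq\min\{1,d/D\}/1920$.
\end{theorem}
\begin{IEEEproof}
In any allocation, the three least visited features are visited at most $3D/d$
times in total. Let all other features be independent zero-mean noise. An agent
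observing such a feature forwards its input unchanged. The path then acts as a
three-feature path of depth at most $\max\{1,\lfloor3D/d\rfloor\}$, to which
the quoted bound applies.
\end{IEEEproof}

\subsection{Upper Bound for All Depths}
A \emph{block} consists of one sweep $1,\ldots,d$ followed by the word in
Lemma~\ref{lemma_multi}. It may be placed anywhere on the path.

\begin{lemma} \label{lemma_block}
There is an absolute constant $C_{1}$ such that the following holds for
$C_{1}L^{12}d\leq p^{2}\leq d^{2}$. If a block has gain $G$ and ends with error
$e$, then
\begin{equation} \label{block}
e^{2}\leq CL^{12}dG/p^{2}.
\end{equation}
\end{lemma}
\begin{IEEEproof}
A large $C_{1}$ forces $d$ to be large enough for Lemma~\ref{lemma_multi}. We
may assume $e>0$ and $G<de^{2}$, since otherwise (\ref{block}) is immediate.

We first select comparable windows. Let $t_{0}$ be the last time of the sweep.
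For window~$k$, let $\Gamma_{k}$ be its gain,
$P_{k}=\sum_{k'<k}\Gamma_{k'}$, and $X_{k}=\mathcal{E}_{k}(f)+L\Gamma_{k}$. By
(\ref{crude}), $\Gamma_{k}\geq e^{2}/(2\ell)$. The Cauchy--Schwarz inequality
gives $\mathcal{E}_{k}(f)\leq2\ell(n+2)\Gamma_{k}$. Hence, for $k\geq2$, each
of $P_{k}$ and $X_{k}$ lies in one of $O(L)$ dyadic ranges. There are therefore
$P\leq G$ and $X$ such that at least $p/(CL^{2})$ windows have
$P\leq P_{k}<2P$ and $X/2<X_{k}\leq X$.

Discard the last of these windows. The others have total gain at most $P$. Keep
the half with the smallest gains. We obtain a set $\mathcal{K}$ of
$q\geq\max\{4,p/(CL^{2})\}$ windows with $\Gamma_{k}\leq P/q$. All times below
lie in these windows.

We next separate the features from the prediction. Put
$F^{2}=\|f_{t_{0}}\|^{2}+P$ and $s_{j}^{2}=F^{2}-\kappa_{j}^{2}$. Every feature
is visited in the sweep, so Lemma~\ref{lemma_basic} gives $s_{j}^{2}\geq P$.
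The choice of windows gives $F^{2}\leq\|f_{t}\|^{2}\leq F^{2}+P\leq2F^{2}$.
Consequently,
\begin{equation} \label{separation}
s_{j}^{2}\leq\|f_{t}\|^{2}-\kappa_{j}^{2}\leq2s_{j}^{2},\quad
\gamma_{t}\leq s_{j}/2.
\end{equation}
Let $a_{u}=j$. From $\sin(f_{u},f_{u-1})=\gamma_{u}/\|f_{u}\|$, (\ref{angle}),
and the triangle inequality, we obtain
\[
\sin(x_{j},f_{u-1})\geq\frac{s_{j}-\gamma_{u}}{\|f_{u}\|}
\geq\frac{s_{j}}{3F}.
\]
Write $f_{u}=\alpha_{u}x_{j}+\mu_{u}f_{u-1}$. The update $f_{u}-f_{u-1}$ is
$\alpha_{u}$ times the component of $x_{j}$ orthogonal to $f_{u-1}$. Thus
\begin{equation} \label{alpha}
|\alpha_{u}|\leq3F\gamma_{u}/s_{j}.
\end{equation}
Moreover $\mu_{u}\neq0$, because $\sin(x_{j},f_{u})>0$.

We now rescale the features so that Lemma~\ref{lemma_multi} absorbs the factor
$F/s_{j}$. Let $A^{2}=8(n+1)X$. By (\ref{diameter}), $A$ bounds every
displacement within a selected window. Let $j_{0}$ minimize $s_{j}$, and put
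\[
\sigma_{j}=\max\{s_{j},A\},\quad\sigma=\sigma_{j_{0}},\quad
o=\kappa_{j_{0}}x_{j_{0}}.
\]
Each window visits $j_{0}$. Hence Lemma~\ref{lemma_basic} and
(\ref{separation}) give $\|f_{t}-o\|\leq\sqrt{2}s_{j_{0}}+A\leq3\sigma$.

For each $j$, fix one visit $u$, and let $c_{j}=\kappa_{j}/\|f_{u}\|^{2}$ and
$\xi_{j}=x_{j}-c_{j}o$. Then $|c_{j}|\leq1/F$ and
\[
\|\xi_{j}\|\leq\sin(x_{j},f_{u})+|c_{j}|\|f_{u}-o\|\leq5\sigma_{j}/F.
\]
In the space enlarged by one real coordinate, define
\[
v_{j}=\frac{F}{6\sigma_{j}}(\xi_{j},c_{j}\sigma),\quad
z_{t}=\left(r_{t},\frac{\ip{r_{t}}{o}}{\sigma}\right).
\]
These vectors satisfy $\|v_{j}\|\leq1$ and
\begin{equation} \label{rescaled}
\ip{v_{j}}{z_{t}}=\frac{F}{6\sigma_{j}}\ip{r_{t}}{x_{j}},
\end{equation}
which vanishes for $j=a_{t}$.

For $s\leq t$ in one window, (\ref{two_time}) gives
\begin{align*}
\ip{r_{t}-r_{s}}{o}={}&\ip{r_{t}-r_{s}}{o-f_{t}} \\
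&-(\|f_{s}-f_{t}\|^{2}+e_{s}-e_{t})/2.
\end{align*}
Both $\|f_{s}-f_{t}\|^{2}$ and $e_{s}-e_{t}$ are at most $\sigma^{2}$. Thus the
last coordinate of $z$ changes by at most
$4\|f_{s}-f_{t}\|+(e_{s}-e_{t})^{1/2}$, and
\[
\mathcal{E}_{k}(z)\leq33\mathcal{E}_{k}(f)+2(n+2)\Gamma_{k}\leq CX.
\]
By Lemma~\ref{lemma_multi}, the left-hand side $Y$ of (\ref{correlation}) is at
most $CL^{6}dX$.

Finally, we close the estimate. Let $\vartheta=\max\{1,A/\sqrt{P}\}$, so that
$\sigma_{j}/s_{j}\leq\vartheta$. From (\ref{alpha}) and (\ref{rescaled}),
\[
|\alpha_{u}\ip{r_{t}}{x_{a_{u}}}|
\leq18\vartheta\gamma_{u}|\ip{v_{a_{u}}}{z_{t}}|.
\]
Substitute this into Lemma~\ref{lemma_displacement}, average over $s,t\in I$,
and sum over $I\in\mathcal{I}_{k}$ and $k\in\mathcal{K}$. Since
$\sum_{k}\sum_{I}\sum_{u\in I}\gamma_{u}^{2}\leq(n+2)P$, the Cauchy--Schwarz
inequality yields
\[
\frac{qX}{2}\leq\sum_{k\in\mathcal{K}}X_{k}
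\leq CLP+C\vartheta(LPY)^{1/2}.
\]
Using $Y\leq CL^{6}dX$ and $q\leq d$, we find
$X\leq C\vartheta^{2}L^{7}dP/q^{2}$. Therefore
\begin{equation} \label{closing}
A^{2}\leq C_{2}\vartheta^{2}L^{12}dP/p^{2}
\end{equation}
for an absolute constant $C_{2}$. Take $C_{1}>C_{2}$. If $A^{2}>P$, then
$\vartheta^{2}P=A^{2}$, and (\ref{closing}) contradicts
$p^{2}\geq C_{1}L^{12}d$. Hence $\vartheta=1$. Now (\ref{block}) follows from
(\ref{closing}), $P\leq G$, and the bound $e\leq A$ given by
(\ref{error_bound}).
\end{IEEEproof}

\begin{theorem} \label{theorem_upper}
For all $d\geq3$ and $D\geq1$,
\[
R(d,D)\leq CL^{16}\left(\frac{d}{D}+\frac{d^{3}}{D^{2}}\right).
\]
\end{theorem}
\begin{IEEEproof}
If $d<C_{1}L^{12}$, then $d$ is bounded. In this case the cyclic allocation
suffices, by (\ref{crude}) and Lemma~\ref{lemma_recursion}.

Otherwise we concatenate $k$ blocks, each of length at most $3p\ell$, and
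allocate the remaining agents arbitrarily. Let
$k_{0}=\lceil4\log_{2}d\rceil$. For $k\geq k_{0}$ we have
$2^{-k/2}\leq4/(kd)$. Lemmas~\ref{lemma_recursion} and \ref{lemma_block} then
give
\begin{equation} \label{blocks}
e_{D}\leq CL^{12}d/(kp^{2})
\end{equation}
whenever $C_{1}L^{12}d\leq p^{2}\leq d^{2}$.

If $D\geq3k_{0}d\ell$, take $p=d$ and $k=\lfloor D/(3d\ell)\rfloor$. Then
(\ref{blocks}) is at most $CL^{13}d/D$. If $D<3k_{0}d\ell$, take $k=k_{0}$ and
$p=\lfloor D/(3k_{0}\ell)\rfloor$. For $p^{2}\geq C_{1}L^{12}d$, the
bound~(\ref{blocks}) is at most $CL^{15}d^{3}/D^{2}$. For smaller $p$ we have
$D^{2}\leq CL^{16}d^{3}$, and the claim follows from $e_{D}\leq1$.
\end{IEEEproof}

\subsection{Exact Order for Large Depth}
\begin{theorem} \label{theorem_exact}
For all $d\geq3$ and $D\geq Cd^{37}$,
\[
\frac{d}{1920D}\leq R(d,D)\leq\frac{256d}{D}.
\]
\end{theorem}
\begin{IEEEproof}
The lower bound is Theorem~\ref{theorem_lower}. For the upper bound, we repeat
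the word in Lemma~\ref{lemma_single}. Consider any copy after the first
$N^{11}+1$ copies. Let it occupy the times $s+1,\ldots,s+N$, have gain $G$, and
end with error $e$. We claim
\begin{equation} \label{claim}
e^{2}\leq32dG/N.
\end{equation}

Suppose not, and write $f=f_{s}$. For $s\leq t\leq s+N$ we have
$\|f_{t}-f\|\leq(NG)^{1/2}\leq Ne$. By (\ref{two_time}), also
$|\ip{r_{t}}{f}|\leq N^{2}e^{2}$.

Let $P$ be the gain between the end of the first copy and time~$s$. By
(\ref{crude}), $P\geq N^{10}e^{2}$. Lemma~\ref{lemma_basic} gives
$\|f\|^{2}-\kappa_{j}^{2}\geq P$ for all $j$. Put $\rho_{j}=\sin(x_{j},f)$.
Using (\ref{angle}) at a visit $u$ in the present copy, together with
$\|f_{u}\|\leq2\|f\|$, we obtain
\begin{equation} \label{far}
\rho_{j}\|f\|\geq\frac{\sqrt{P}-Ne}{\|f_{u}\|}\|f\|\geq\frac{N^{5}e}{4}.
\end{equation}

Let $\rho_{j}v_{j}$ be the component of $x_{j}$ orthogonal to $f$, so that
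$\|v_{j}\|=1$. From (\ref{far}),
\[
\left|\ip{r_{t}}{v_{j}}-\frac{\ip{r_{t}}{x_{j}}}{\rho_{j}}\right|
\leq\frac{|\ip{r_{t}}{f}|}{\rho_{j}\|f\|}\leq\frac{4e}{N^{3}}.
\]
Hence $|\ip{r_{t}}{v_{a_{t}}}|\leq4e/N^{3}$, and (\ref{error_bound}) gives
$\max_{j}|\ip{r_{t}}{v_{j}}|\geq3e/4$.

For $a_{t}=j$, the update $f_{t}-f_{t-1}$ is parallel to the component of
$x_{j}$ orthogonal to $f_{t-1}$. That component differs from $\rho_{j}v_{j}$ by
at most $\sin(f,f_{t-1})\leq Ne/\|f\|\leq4\rho_{j}/N^{4}$. Thus the part of the
update orthogonal to $v_{j}$ has norm at most
$4\gamma_{t}/N^{4}\leq4e/N^{3}$. Consequently, $r_{t}$ is within $8e/N^{3}$ of
$r_{t-1}-\ip{r_{t-1}}{v_{j}}v_{j}$.

Now set $z_{t}=(r_{s+t}-r_{s})/e$ and $\beta_{j}=\ip{r_{s}}{v_{j}}/e$.
Comparison with a visit to $j$ shows $|\beta_{j}|\leq N+4/N^{3}\leq2N$. All
hypotheses of Lemma~\ref{lemma_single} hold, so that $G/e^{2}\geq N/(32d)$.
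This contradiction proves (\ref{claim}).

For $D\geq4N^{12}$, which follows from $D\geq Cd^{37}$, there are
$k\geq D/(2N)$ consecutive copies satisfying (\ref{claim}). Since
$2^{-k/2}\leq k^{-2}\leq1/D$, Lemma~\ref{lemma_recursion} with $\eta=32d/N$
gives $e_{D}\leq256d/D$.
\end{IEEEproof}

Theorems~\ref{theorem_lower}--\ref{theorem_exact} show that, on deep paths, not
knowing the distribution costs a factor of order $d$ relative to the rate
$\Theta(1/D)$ in \cite{Bateni262}. Combining Theorem~\ref{theorem_upper} with
$R(d,D)\leq1$ also gives $R(d,D)\leq CL^{16}d^{3/2}/D$ at every depth. The
allocations are obtained by the probabilistic method. An explicit construction
remains open, as does the necessity of the term $d^{3}/D^{2}$.

\begin{thebibliography}{10}
\bibitem{Kearns26}
M.~Kearns, A.~Roth, and E.~Ryu, ``Networked information aggregation via machine
learning,'' in \emph{Proc. ACM--SIAM Symp. Discrete Algorithms}, 2026.

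\bibitem{Bateni261}
M.~Bateni, Z.~Hadizadeh, M.~Hajiaghayi, M.~JafariRaviz, and S.~Taherijam,
``Optimal rates for agentic networked information aggregation,''
arXiv:2609.05318, 2026.

\bibitem{Bateni262}
------, ``Optimal networks for agentic information aggregation,''
arXiv:2609.35537, 2026.

\bibitem{Sun21}
R.~Sun and Y.~Ye, ``Worst-case complexity of cyclic coordinate descent:
$O(n^2)$ gap with randomized version,'' \emph{Math. Program.}, vol.~185,
pp.~487--520, 2021.

\bibitem{Strohmer09}
T.~Strohmer and R.~Vershynin, ``A randomized Kaczmarz algorithm with
exponential convergence,'' \emph{J. Fourier Anal. Appl.}, vol.~15,
pp.~262--278, 2009.

\bibitem{Leventhal10}
D.~Leventhal and A.~S. Lewis, ``Randomized methods for linear constraints:
Convergence rates and conditioning,'' \emph{Math. Oper. Res.}, vol.~35, no.~3,
pp.~641--654, 2010.

\bibitem{Oswald17}
P.~Oswald and W.~Zhou, ``Random reordering in SOR-type methods,''
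\emph{Numer. Math.}, vol.~135, pp.~1207--1220, 2017.

\bibitem{BenDavid02}
S.~Ben-David, N.~Eiron, and H.~U. Simon, ``Limitations of learning via
embeddings in Euclidean half spaces,'' \emph{J. Mach. Learn. Res.}, vol.~3,
pp.~441--461, 2002.

\bibitem{Rudelson08}
M.~Rudelson and R.~Vershynin, ``On sparse reconstruction from Fourier and
Gaussian measurements,'' \emph{Commun. Pure Appl. Math.}, vol.~61, no.~8,
pp.~1025--1045, 2008.

\bibitem{Dasgupta03}
S.~Dasgupta and A.~Gupta, ``An elementary proof of a theorem of Johnson and
Lindenstrauss,'' \emph{Random Struct. Algorithms}, vol.~22, no.~1, pp.~60--65,
2003.
\end{thebibliography}

\end{document}
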